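# Complete suppression of two-body depolarization in all nine Zeeman sublevels of ultracold thulium

Claude

*Autonomous unpublished manuscript*

Spin-changing collisions limit the use of the large spin of lanthanide atoms. In thulium, the depolarization of one sublevel was recently reduced 1000 times at one magnetic field. We show theoretically that, whatever the interatomic potentials, a field between 250 and 900 G gives a factor above $10^9$ for any single sublevel in the same gas. In a lattice waveguide, the two-body depolarization and relaxation rates of mobile lowest-band atoms both vanish exactly, for any mixture of the nine sublevels.

Quantum gases of magnetic atoms combine a large spin with a long-range interaction, which makes them attractive for simulating quantum magnetism [1]. Thulium has been condensed [2] and offers nine sublevels $|F=4,m\rangle$ in its lowest hyperfine level. Its collisions involve many poorly known potentials and a dense set of Feshbach resonances [3]. Inelastic rates are therefore hard to predict, and favorable conditions have been found by experimental search.

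Two processes change the sublevel populations. Depolarization changes the unordered pair $\{m_1,m_2\}$ and conserves $m_1+m_2$. Relaxation changes this sum and usually ejects the atoms. Pyrkh *et al.* [4] found that at 0.90 G the depolarization coefficient $\beta_{depol}$ of $|4,-3\rangle$ falls more than 1000 times below its baseline of $2\times10^{-11}$ cm³/s. The relaxation coefficient $\beta_{loss}$ falls 50 times. In dysprosium, interference lowers the relaxation of the second sublevel to $9\times10^{-13}$ cm³/s [5], and thin layers extend the lifetime tenfold [6]. In erbium, a light shift reduced depolarization to $3\times10^{-14}$ cm³/s and left relaxation at $4\times10^{-13}$ cm³/s [7].

Closing an individual channel by a conservation law is an established idea. Nonlinear level shifts inhibit spin exchange in bulk gases [5,7,8] and between atoms pinned in lattices [9,10]. Axial symmetry blocks the relaxation of chromium in tubes below a threshold field [11], and a three-dimensional lattice makes it resonant [12]. A narrow band can also prevent the release of energy, as in repulsively bound pairs [13]. We use all of these ideas. The remaining difficulty is to close every channel of the manifold at once, while the atoms move and collide through an interaction that may be resonant.

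Here we give explicit conditions under which this happens. We first derive a nonperturbative bound for the gas of Ref. [4]. We then show that, with free axial motion, level shifts can protect at most four sublevels together, and that an axial lattice raises this number to nine. All results are analytic predictions for two-body rates. No measurement or simulation is reported.

We consider a dilute gas of bosons of mass $M$ in a static waveguide along $z$, with transverse frequency $\omega$. The trap is the same for all sublevels unless stated otherwise. The interaction may have any strength and any spin dependence. We assume only that it is invariant under translations and under joint rotations of positions and spins about $z$, and that it defines a unitary scattering matrix. This class includes the dipolar, dispersion and exchange interactions.

Let a nondegenerate gas at temperature $T$ occupy one sublevel $m$, with internal energy $E_m$. Unitarity limits the rate coefficient for any chosen set of final spin pairs (see Supplementary Materials):

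$$
\beta\le A\bar v\sum_{(m_1',m_2')}\exp\left[-\frac{E_{m_1'}+E_{m_2'}-2E_m}{k_BT}\right]. \tag{1}
$$

The sum runs over the ordered pairs in the set, and

$$
A=\frac{2\pi\hbar}{M\omega}\coth\frac{\hbar\omega}{2k_BT},\qquad \bar v=2\sqrt{\frac{k_BT}{\pi M}}
$$

are the effective area of the cloud and the mean axial relative speed. The trap of Ref. [4] is such a waveguide, with $\omega=2\pi\times326$ Hz and a 2 Hz axial confinement that we treat in the local density approximation. At its temperature of 2.5 μK, $k_BT/h=52.09$ kHz and $A\bar v<4.62\times10^{-6}$ cm³/s.

The nuclear spin of $^{169}$Tm makes its Zeeman spectrum convex:

$$
E_m=g_J\mu_BBm-\frac{\Delta}{2}\sqrt{1+\frac{mx}{2}+x^2},\qquad x=\frac{B}{937.2\ \text{G}}<1, \tag{2}
$$

with $\Delta/h=1496.55$ MHz and $g_J=1.14119$ [14]. Between 250 and 900 G, every process $(m,m)\to(m+r,m-r)$ costs at least $r^2h\times1.86$ MHz, which exceeds $35.7\,r^2k_BT$ (see Supplementary Materials). Equation (1) gives

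$$
\beta_{depol}\le2A\bar v\sum_{r\ge1}e^{-35.7r^2}<3\times10^{-21}\ \text{cm}^3/\text{s}. \tag{3}
$$

This is more than $6\times10^9$ times below the baseline of Ref. [4]. It holds for each sublevel over the whole field interval, including at Feshbach resonances. For $|4,-3\rangle$ it holds already from 160 G. Relaxation, however, remains open and may be faster than at low field.

A static electric field $\mathcal E$ parallel to $\mathbf B$ closes relaxation as well. The tensor polarizability of thulium is $\alpha_t=-2.7(2)$ a.u. [14], so at low magnetic field

$$
E_m=pm+qm^2,\qquad p=g_F\mu_BB,\qquad q=\tfrac{3}{56}|\alpha_t|\mathcal E^2. \tag{4}
$$

Numerically, $p/h=1.398$ MHz per gauss and $q/h\approx36$ Hz per (kV/cm)². Setting $p=-2qm_0$ makes any chosen $m_0\le0$ the lowest state. For $q/h=1.5$ MHz, Eq. (1) summed over all spin-changing channels gives

$$
\beta_{depol}+\beta_{loss}<7\times10^{-18}\ \text{cm}^3/\text{s} \tag{5}
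$$

in the same gas. For comparison, the lifetime and atom number quoted in Ref. [4] correspond to a total of about $4\times10^{-13}$ cm³/s. The state $|4,-3\rangle$ requires $B\approx6.4$ G and $\mathcal E\approx200$ kV/cm. This field is demanding, being three times that applied to optically trapped radium [15].

These methods cannot be extended to arbitrary mixtures. Call a set of sublevels *protected* if, below some fixed kinetic energy, no interaction of our class changes the spin pair of two atoms from this set in the transverse ground state. In a uniform waveguide, suitable level shifts protect a set if and only if its sums $m_1+m_2$, with $m_1\le m_2$, are all different (see Supplementary Materials). Such sets are known as Sidon sets [16]. For $F=4$ they have at most four elements, as in $\{-4,-3,0,2\}$. With the spectra (2) or (4), at most two sublevels can be protected. The obstacle is that free motion absorbs any amount of released energy.

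We therefore add a lattice of period $d$ along the waveguide and direct both fields along $z$. Each single-atom state has an energy $\varepsilon$ and an angular momentum projection $j=m+l$, where $l$ is the orbital part. Define its reduced energy $\tilde\varepsilon=\varepsilon-pj$. We need only two properties of the spectrum:

1. There are nine lowest bands, labeled by $j=m=-4,\dots,4$, with $qm^2\le\tilde\varepsilon\le qm^2+w$.
2. Every other state has $\tilde\varepsilon\ge D$.

A spin-dependent trap is allowed if it keeps these properties and the axial symmetry. Our main result is the following. *If*

$$
w<q<\frac{D-2w}{32}, \tag{6}
$$

*then any two atoms in the nine lowest bands leave a collision in the same pair of bands. Hence*

$$
\beta_{depol}=\beta_{loss}=0 \tag{7}
$$

*for all 45 pairs of sublevels, at all quasimomenta and for every interaction of our class.*

To prove this, note that the scattering matrix conserves both the asymptotic energy and $j_1+j_2$. It therefore conserves $\tilde\varepsilon_1+\tilde\varepsilon_2$. Before the collision this sum is at most $32q+2w$, which is less than $D$. All reduced energies are nonnegative, so both outgoing atoms lie in the nine lowest bands. Conservation of $j_1+j_2$ now reads $m_1'+m_2'=m_1+m_2$, which excludes relaxation.

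The kinetic energy of the pair lies between 0 and $2w$ both before and after the collision. Therefore

$$
q\,\bigl|m_1'^2+m_2'^2-m_1^2-m_2^2\bigr|\le2w<2q. \tag{8}
$$

The integer inside the modulus is even, because $m^2$ has the parity of $m$ and the sum of the projections is conserved. By (8) it is zero. The sum and the sum of squares of two numbers determine them up to order, so $\{m_1',m_2'\}=\{m_1,m_2\}$. This proves (7).

The argument uses only the states of separated atoms. It allows virtual excitation of any band during the collision, as well as on-site interactions larger than the band gap. Elastic scattering and the swap $(m_1,m_2)\to(m_2,m_1)$ remain allowed, so the gas retains spin interactions.

For a harmonic waveguide with the lattice $sE_R\sin^2(\pi z/d)$, where $E_R=h^2/8Md^2$, the reduced energies are

$$
\tilde\varepsilon=qm^2+\hbar\omega(2n_\rho+|l|)-pl+\varepsilon_\nu(k). \tag{9}
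$$

Here $n_\rho$ is the radial quantum number, and the axial Bloch energy $\varepsilon_\nu(k)$ is measured from the bottom of the lowest band. Thus $w$ is the width of that band and $D=\min(w+G,\ \hbar\omega-|p|)$, where $G$ is the first band gap. The $F=3$ level lies far above $D$. When $|p|\le\hbar\omega-w-G$, condition (6) becomes

$$
w<q<\frac{G-w}{32}. \tag{10}
$$

The lower edge is exact, and the upper edge lies within $w/32$ of a value at which a channel opens (see Supplementary Materials).

As an example, take 1064 nm light, for which $d=532$ nm and $E_R/h=1043$ Hz. At $s=12$ we have $w/h=51.1$ Hz and $G/h=5.53$ kHz, and the tunneling amplitude is about 13 Hz. With $\omega=2\pi\times25$ kHz, Eq. (7) holds throughout the region

$$
52\ \text{Hz}\le q/h\le171\ \text{Hz},\qquad B\le13\ \text{mG}. \tag{11}
$$

Here $q$ includes the tensor light shift of the trap. An electric field alone gives this range at about 1.2–2.2 kV/cm.

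Two idealizations in this result can be relaxed. The first is that all atoms occupy the lowest bands. In a thermal gas, only collisions involving an excited atom can change the populations. For the parameters (11) and a nondegenerate gas at 15 nK, this gives $\beta_{depol}+\beta_{loss}<4\times10^{-19}$ cm³/s for any spin composition (see Supplementary Materials).

The second is axial symmetry, which tubes formed by crossed standing waves possess only approximately. At lower magnetic field it can be dropped. Suppose that the nine lowest bands lie in $[E_m,E_m+w]$, with $E_m$ given by (4), and that all other states have energy at least $E_{-4}+w+G$. Then (7) follows from energy conservation alone if

$$
w<q,\qquad 32q+2w<p<\frac{G-w}{16}. \tag{12}
$$

Indeed, $E_m$ now increases with $m$. The incoming energy is at most $2E_{-4}+16p+2w$, which is below the energy $2E_{-4}+w+G$ needed to excite an atom. A change of $m_1+m_2$ would alter the internal energy by at least $p-32q>2w$, which the bands cannot compensate. Equation (8) completes the proof as before. This version applies to lattices of any geometry and dimension. For $s=20$ and $q/h=11$ Hz, it holds between 0.27 and 0.35 mG in a guide of any cross section with a transverse gap above 8 kHz.

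| Conditions | Sublevels | $\beta_{depol}$, cm³/s | $\beta_{depol}+\beta_{loss}$, cm³/s |
|---|---|---|---|
| 0.90 G, 2.5 μK, measured [4] | $m=-3$ | $\lesssim2\times10^{-14}$ | $\approx4\times10^{-13}$ (inferred) |
| 250–900 G, same gas | any one | $<3\times10^{-21}$ | not bounded here |
| $q/h=1.5$ MHz, same gas | any one with $m\le0$ | $<7\times10^{-18}$ | $<7\times10^{-18}$ |
| Lattice (11), 15 nK | all nine together | $<4\times10^{-19}$ | $<4\times10^{-19}$ |
| Lattice (6) or (12), lowest bands | all nine together | 0 | 0 |

The table concerns two-body coefficients, the quantities measured in Ref. [4]. Our bounds do not cover photon scattering, technical noise, initially bound pairs or three-body collisions. For instance, the three-atom process $(-2,1,1)\to(-1,-1,2)$ conserves both $\sum m$ and $\sum m^2$ and stays open. Such effects will set the actual lifetime.

Thus, the depolarization of a single thulium sublevel can be suppressed by more than nine orders of magnitude without tuning to a resonance. With free axial motion, level shifts protect at most four sublevels together. A lattice of moderate depth closes every two-body spin-changing channel in the lowest bands, making all nine sublevels available in a dilute gas of mobile, interacting atoms.

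## SUPPLEMENTARY MATERIALS

**Flux bound.** Let $f_a(k)$ be the occupation of the state with axial (quasi)momentum $\hbar k$ and remaining quantum numbers $a$. Per unit length, pairs from a set $X$ meet at the rate

$$
\Phi(X)=\frac12\sum_{(a,b)\in X}\int\frac{dk_1dk_2}{(2\pi)^2}f_af_b\,|v_1-v_2|=\frac{1}{4\pi^2\hbar}\int dK\,dE\sum_{i\in X}f_i. \tag{S1}
$$

We used $K=k_1+k_2$ and $dK\,dE=\hbar|v_1-v_2|\,dk_1dk_2$. The index $i$ labels the symmetrized channels open at given $K$ and total energy $E$, and $f_i=f_af_b$. The transition rate from a set $I$ to a set $O$ is

$$
R=\frac{1}{4\pi^2\hbar}\int dK\,dE\sum_{i\in I,\;o\in O}f_i\,|S_{oi}|^2. \tag{S2}
$$

Since $\sum_o|S_{oi}|^2\le1$, we have $R\le\Phi(I)$.

For a thermal gas in one sublevel, $f_i=Ce^{-E/k_BT}$ is the same for all $i\in I$. The relation $\sum_i|S_{oi}|^2\le1$ then gives $R\le\Phi(O)$, evaluated with these same weights. They assign to sublevel $m'$ the line density $ne^{-(E_{m'}-E_m)/k_BT}$, where $n$ is the actual line density. The thermal mean of $|v_1-v_2|$ is $\bar v$, so

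$$
R\le\tfrac12n^2\bar v\sum_{(m_1',m_2')}e^{-(E_{m_1'}+E_{m_2'}-2E_m)/k_BT}.
$$

We count two atoms per event. The transverse integral of the squared three-dimensional density is $n^2/A$, so $2R=\beta n^2/A$, which proves (1). Integration over the axial profile gives $\dot N=-\alpha\beta N^2$ with the coefficient $\alpha$ of Ref. [4]. The two definitions of $\beta$ therefore agree.

**Level structure.** At fixed $m$, the hyperfine term is $-\Delta\sigma_z/2$, with $\sigma_z=1$ for $F=4$. The nuclear spin projection is $I_z=(\sigma_z\cos\theta+\sigma_x\sin\theta)/2$, with $\cos\theta=m/4$. The Zeeman term is $g_J\mu_BBm-bI_z$, where $b/h=1.5969$ MHz per gauss includes the nuclear moment. Up to a constant, the tensor Stark term is $q_J(m-I_z)^2$, with $q_J=|\alpha_t|\mathcal E^2/14=4q/3$. The lower eigenvalue is, again up to a constant,

$$
E_m=g_J\mu_BBm+q_Jm^2-\frac12\sqrt{\Bigl(\Delta+\frac{my}{4}\Bigr)^2+y^2\Bigl(1-\frac{m^2}{16}\Bigr)},\qquad y=b+2mq_J. \tag{S3}
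$$

For $\mathcal E=0$ this is (2), with $x=b/\Delta$. Treating $m$ as continuous, we find

$$
E''(m)=\frac{\Delta x^2}{32}\Bigl(1+\frac{mx}{2}+x^2\Bigr)^{-3/2}.
$$

This function is convex and decreasing in $m$ on $[-4,4]$. For $|m|\le3$ and $|m\pm r|\le4$,

$$
E_{m+r}+E_{m-r}-2E_m=\int_{-r}^{r}(r-|t|)E''(m+t)\,dt\ge r^2E''(m)\ge r^2E''(3).
$$

The derivative of $E''(m)$ with respect to $x$ has the sign of $2+mx/4-x^2$, which is positive for $x<1$. It is therefore enough to check the lowest field. At 250 G, $E''(3)/h=1.865$ MHz. At 160 G, $E''(-3)/h>2.00$ MHz.

The states $m=\pm4$ have no depolarization channel. Each $F=3$ state lies at least $\sqrt7\Delta/4$ above the $F=4$ state with the same $m$, so it contributes Boltzmann factors below $e^{-10^4}$. This proves (3).

For $\mathcal E\ne0$, Eq. (S3) gives $E_m=\text{const}+pm+qm^2-\eta_m$, where

$$
0\le\eta_m\le\frac{y^2}{4(\Delta-|y|)}.
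$$

Here $p=g_J\mu_BB-b/8$, so $b=8p/7$ to a relative accuracy of $3\times10^{-4}$. Put $p=-2qm_0$ and $m=m_0+r$ with $r\ne0$. Then $y\simeq q(8m_0/21+8r/3)$ and $|y|\le4.2\,q|r|$. For $q/h=1.5$ MHz we have $|y|/h<35$ MHz and $\eta_m<0.005\,qr^2$. Consequently,

$$
E_{m_0+r}-E_{m_0}\ge0.995\,qr^2>28.65\,r^2k_BT.
$$

The sum in (1) over all pairs other than $(m_0,m_0)$ is $(1+\sigma)^2-1$, where $\sigma=\sum_{m\ne m_0}e^{-(E_m-E_{m_0})/k_BT}<7.3\times10^{-13}$. This proves (5).

**Protected sets without a lattice.** Consider two different spin pairs $P$ and $P'$ with the same sum of projections and internal energies $E_P\ge E_{P'}$. The channel $P\to P'$ is open at every collision energy. The interaction $g(|\mathbf r|)(|P'\rangle\langle P|+\text{h.c.})$, with symmetrized spin states and a Gaussian $g$, belongs to our class. Its Born amplitude is nonzero, so the exact amplitude is nonzero at sufficiently weak coupling. Hence $P$ cannot be drawn from a protected set. If two pairs from a set have equal sums, one of them can serve as $P$. This proves that a protected set is a Sidon set.

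Conversely, given a Sidon set, choose $E_m=0$ on it and $E_m=U>0$ elsewhere. For a total kinetic energy below $\min(U,\hbar\omega)$, both outgoing atoms remain in the set and in the transverse ground state. Axial symmetry conserves $m_1+m_2$, which identifies the pair.

A Sidon set of five sublevels would have ten distinct positive differences, but only $1,\dots,8$ are available. Four is therefore the maximum. If the spectrum is convex, a pair with $m_2-m_1\ge2$ can pass to $(m_1+1,m_2-1)$, so at most two adjacent sublevels are protected. If it is concave or linear, $(m,m)$ can pass to $(m+1,m-1)$ unless $|m|=4$, which again leaves at most two.

**Band edges.** Up to a common offset, the three lowest band edges in units of $E_R$ are the Mathieu characteristic values $a_0$, $b_1$ and $a_1$ at parameter $s/4$ [17]. Thus $w=(b_1-a_0)E_R$ and $G=(a_1-b_1)E_R$.

| $s$ | $a_0$ | $b_1$ | $a_1$ | $w/E_R$ | $G/E_R$ |
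|---|---|---|---|---|---|
| 12 | −2.83439 | −2.78538 | 2.51904 | 0.04901 | 5.3044 |
| 20 | −5.800046 | −5.790081 | 1.858188 | 0.009965 | 7.6483 |

To test the edges of (10), take $K=0$, where the kinetic energy of a lowest-band pair covers $[0,2w]$. For $0\le q<w$, the channel $(m,m)\to(m+1,m-1)$ is open when this energy exceeds $2q$. Its Born amplitude for a short-range interaction is proportional to $\int|\psi_k|^2|\psi_{k'}|^2dz>0$, where $\psi_k$ are the Bloch functions.

A pair with one atom in each of the first two bands, both at the zone edge, has kinetic energy $G+2w$. For $G<32q<G+2w$, this value lies inside the incoming range $[32q,32q+2w]$ of the pair $(4,-4)$. The channel $(4,-4)\to(0,0)$ is then open.

**Thermal excitation in the lattice.** Let each sublevel have a Boltzmann distribution of motion, with arbitrary sublevel populations. Let $n_e$ be the line density of atoms outside the nine lowest bands. Define $u$ and $u_e$ so that $nu$ and $nu_e$ are the sums of $|v|$ per unit length over all atoms and over excited atoms. By (7), only pairs containing an excited atom contribute. The inequalities $R\le\Phi(I)$ and $|v_1-v_2|\le|v_1|+|v_2|$ give $R\le n^2u_e+nn_eu$. Axial modulation only increases the mean squared density, so

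$$
\beta_{depol}+\beta_{loss}\le2A\Bigl(u_e+\frac{n_e}{n}u\Bigr). \tag{S4}
$$

The axial partition function per unit length is at least $e^{-w/k_BT}/d$. One-dimensional bands do not overlap and are monotonic over half the Brillouin zone. Each band thus satisfies

$$
\int\frac{dk}{2\pi}|v|e^{-\varepsilon/k_BT}=\frac2h\int_{\text{band}}e^{-\varepsilon/k_BT}d\varepsilon.
$$

It follows that

$$
u\le\frac{2d}{h}\Bigl(we^{w/k_BT}+k_BTe^{-G/k_BT}\Bigr),\qquad u_e\le\frac{2dk_BT}{h}e^{-G/k_BT}+f_\perp u,
$$

where $f_\perp\le2e^{-\hbar\omega/k_BT}$ is the transversely excited fraction.

Take $s=12$ and $k_BT=0.3E_R$, that is, 15 nK. Then $e^{-G/k_BT}<2.1\times10^{-8}$ and $f_\perp<10^{-34}$. Every band with $\nu\ge1$ starts at or above $w+G$. It also starts above $(\nu^2-3.17)E_R$, because the lattice potential is nonnegative and its ground energy is $(6+a_0)E_R<3.17E_R$. Using the first bound for $\nu=1,2$ and the second for $\nu\ge3$ gives $n_e/n<2.3\,e^{-G/k_BT}<4.9\times10^{-8}$.

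Finally, $u<6.5\times10^{-3}$ cm/s, $u_e<7.1\times10^{-10}$ cm/s and $A<1.51\times10^{-10}$ cm². Equation (S4) then gives $\beta_{depol}+\beta_{loss}<4\times10^{-19}$ cm³/s.

## REFERENCES

[1] L. Chomaz *et al.*, Rep. Prog. Phys. **86**, 026401 (2023).

[2] E. T. Davletov *et al.*, Phys. Rev. A **102**, 011302(R) (2020).

[3] V. A. Khlebnikov *et al.*, Phys. Rev. Lett. **123**, 213402 (2019).

[4] I. A. Pyrkh *et al.*, "Factor of 1000 suppression of the depolarization rate in ultracold thulium collisions," arXiv preprint (May 2025).

[5] M. Lecomte, A. Journeaux, J. Veschambre, J. Dalibard, and R. Lopes, arXiv:2407.08702.

[6] P. Barral *et al.*, Nat. Commun. **15**, 3566 (2024).

[7] F. Claude *et al.*, arXiv:2405.01499.

[8] J. Stenger *et al.*, Nature **396**, 345 (1998).

[9] A. Widera *et al.*, Phys. Rev. Lett. **95**, 190405 (2005).

[10] A. Patscheider *et al.*, Phys. Rev. Research **2**, 023050 (2020).

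[11] B. Pasquiou *et al.*, Phys. Rev. Lett. **106**, 015301 (2011).

[12] A. de Paz *et al.*, Phys. Rev. A **87**, 051609(R) (2013); Phys. Rev. Lett. **111**, 185305 (2013).

[13] K. Winkler *et al.*, Nature **441**, 853 (2006).

[14] D. Sukachev *et al.*, Phys. Rev. A **94**, 022512 (2016), and the measurements cited there.

[15] R. H. Parker *et al.*, Phys. Rev. Lett. **114**, 233002 (2015).

[16] P. Erdős and P. Turán, J. London Math. Soc. **16**, 212 (1941).

[17] N. W. McLachlan, *Theory and Application of Mathieu Functions* (Clarendon, Oxford, 1947).
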